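\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[Non-realizability via a random coloring]{Non-Realizability of the Poisson Boundary\\ via a Random Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chawla and Frisch showed that, on a countable group with an ICC quotient, the Poisson boundary of any irreducible random walk can be strictly enlarged by a randomized stopping time, preserving symmetry and non-degeneracy. We give a short and elementary proof. We color the group by fair coin tosses, and stop the walk in such a way that it remembers the color of its starting point.
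\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$, and let $w_n$ be the product of the first $n$ terms of an i.i.d.\ sequence with law $\mu$. We call $\mu$ \emph{irreducible} if $\supp\mu$ generates the group $G$, \emph{non-degenerate} if it generates $G$ as a semigroup, and \emph{symmetric} if $\mu$ is invariant under inversion. The \emph{$\mu$-harmonic} functions are the solutions of $h(x)=\sum_g\mu(g)h(xg)$. The bounded ones are exactly the integrals $x\mapsto\int\phi\,d(x_*\nu)$ of bounded functions $\phi$ over a certain $G$-space with a $\mu$-stationary measure $\nu$, the \emph{Poisson boundary} $\Pi(G,\mu)$; see \cite{KV}.

For an irreducible measure on the free group $F_2$, the walk converges to the boundary $\partial F_2$ of the tree. With its hitting measure, this space is the Poisson boundary when $\mu$ has finite entropy. Kaimanovich \cite{K} proved this under a logarithmic moment condition, which was removed by Chawla, Forghani, Frisch and Tiozzo \cite{CFFT}. Answering a question of Kaimanovich and Vershik, Chawla and Frisch \cite{CF} showed that the entropy assumption cannot be removed, and that the same obstruction is present in great generality. Their theorem involves two notions.

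\begin{definition}
Let $U_1,U_2,\dots$ be independent uniform variables in $[0,1]$, independent of the walk. A \emph{randomized stopping time} is an almost surely finite random integer $\tau\geq1$ such that each event $\{\tau\leq n\}$ is determined by $w_1,\dots,w_n,U_1,\dots,U_n$. We write $\mu_\tau$ for the law of $w_\tau$, and call it a \emph{stopped measure}.
\end{definition}

\begin{definition}
A group is \emph{ICC} if it is non-trivial and $\{e\}$ is its only finite conjugacy class.
\end{definition}

The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[{Chawla--Frisch \cite[Theorem 1.4]{CF}}]\label{thm:main}
Suppose that the countable group $G$ has an ICC quotient and that $\mu$ is an irreducible probability measure on $G$. Then for some randomized stopping time $\tau$, the boundary $\Pi(G,\mu_\tau)$ is strictly larger than $\Pi(G,\mu)$: the bounded $\mu$-harmonic functions form a proper subspace of the bounded $\mu_\tau$-harmonic functions. Moreover, $\mu_\tau$ is irreducible, it is symmetric if $\mu$ is, and it is non-degenerate if $\mu$ is.
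\end{theorem}

The hypothesis on $G$ is necessary, since without it all these boundaries are trivial by a theorem of Jaworski \cite{J}. As in \cite{CF}, non-realizability follows at once.

\begin{corollary}[{\cite[Theorem 1.1 and Corollary 1.7]{CF}}]
Let $G$, $\mu$ and $\tau$ be as in Theorem \ref{thm:main}. Let $G\cup B$ be a metrizable space to which left translations extend as homeomorphisms, and suppose that $w_n$ converges almost surely to a point of $B$, with law $\nu$. Then the $\mu_\tau$-walk also converges with hitting measure $\nu$, but $(B,\nu)$ is not its Poisson boundary. In particular, $\partial F_2$ with the hitting measure fails to be the Poisson boundary for some symmetric non-degenerate measure on $F_2$.
\end{corollary}

\begin{proof}
Restarting the rule $\tau$ each time it stops exhibits the $\mu_\tau$-walk as a subsequence of the $\mu$-walk, so the two have the same limit. Since $\nu$ is $\mu$-stationary, every function $x\mapsto\int\phi\,d(x_*\nu)$ is $\mu$-harmonic. Hence some bounded $\mu_\tau$-harmonic function is not of this form. For the last claim, take the simple random walk on the ICC group $F_2$.
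\end{proof}

We know of no earlier proof of Theorem \ref{thm:main} other than the original one. Among subsequent works, Zhang \cite{Z} obtains strict enlargements by non-randomized stopping for certain recurrent walks on locally finite groups, Forghani and Frisch \cite{FF} show that mixing measures with trivial boundary can create a boundary, and Hartman, Hru\v{s}kov\'a and Segev \cite{HHS} give criteria for one space of harmonic functions to contain another.

The proof in \cite{CF} runs through the arboreal structures of Erschler and Kaimanovich \cite{EK}. It builds a ladder of switching sets, so that group elements have unique spike decompositions, and shows that the walk converges to the boundary of the resulting forest. It then finds a new harmonic function by an $L^2$ estimate for Radon--Nikodym derivatives on that boundary. The proof below needs none of these steps, nor any theorem on record times or on probabilistic laws in groups. It uses only textbook probability, such as optional stopping and Kolmogorov's zero--one law. On the other hand, the forest also gives a description of the enlarged boundary \cite[Corollary 4.8]{CF}, which we do not attempt.

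Several of our ingredients come from earlier work. Heavy-tailed mixtures in which the largest step dominates all the others were used on ICC groups by Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, and observing the walk just before its record steps is an idea from \cite{EK}. Mixing stopping times in this way is due to \cite{CF}. Our argument is modeled on the separate treatment of $F_2$ in \cite[Section 2]{CF}, where the lamps in a lamplighter quotient are forced to stabilize. Switching elements have been combined with random configurations on the group by Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV}, to build proximal actions, and in \cite[Lemma 3.3]{CF}, to build switching sets.

The new observation is that a random coloring $f\colon G\to\{0,1\}$ can play the role of a lamp on any ICC group. For each finite set $F$, the walk can be stopped at an element $g$ with
\[
f(xgy)=f(x)\qquad\text{for all }x,y\in F,
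\]
simply because this asks a bounded number of coins to fall in a prescribed way. Such a step copies the color of the current position $x$ to all the positions $xgy$ that the walk is likely to visit before it takes a still larger step. The initial color therefore survives forever with high probability, and the expected final color is the harmonic function we want. We never need to recover the steps of the walk from its position, which is why no forest appears.

In Section \ref{sec:equations} we show that the coins in question are distinct for most $g$. In Section \ref{sec:coloring} we choose the coloring and the stopping times, and in Section \ref{sec:proof} we mix these stopping times to prove Theorem \ref{thm:main}.

\section{Random walks and equations in ICC groups}\label{sec:equations}

From now on $\mu$ is irreducible. We write $\mu^n$ for its convolution powers and $\norm{\cdot}$ for the $\ell^1$ norm, and we put $\lambda_n=\frac1n\sum_{i=1}^n\mu^i$. Call a set $S\subset G$ \emph{negligible} if $\lambda_n(xSy)\to0$ for all $x,y\in G$. Subsets, translates and finite unions of negligible sets are negligible.

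The goal of this section is Lemma \ref{lem:distinct}, a version of the statement that most elements are ``superswitching'' (compare \cite[Proposition 2.5]{FHTV} and \cite[Lemma 3.2]{CF}). The algebra is of the same kind as in those proofs. The following maximum principle handles cosets and square roots together, and replaces the appeal in \cite{CF} to the theorem on involutions of Amir, Blachar, Gerasimova and Kozma \cite[Theorem 5.1]{ABGK}.

\begin{lemma}\label{lem:max}
Let $H<G$ have infinite index, and let $S\subset G$ satisfy $HS=S$. If $S\cap aS$ is negligible for every $a\notin H$, then $S$ is negligible.
\end{lemma}

\begin{proof}
Suppose not. By a diagonal argument, there are $y\in G$ and a subsequence along which the limit $u(xH)=\lim\lambda_n(xSy)$ exists for all $x\in G$ and is not always zero. The sets $xSy$ for distinct cosets $xH$ have negligible intersections, so $\sum_{G/H}u\leq1$. Hence $u$ attains its maximum on a finite non-empty set $M\subset G/H$. Since $\norm{\mu*\lambda_n-\lambda_n}\leq2/n$, dominated convergence gives
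\[
u(xH)=\sum_g\mu(g)\,u(g^{-1}xH).
\]
For $g\in\supp\mu$ it follows that $g^{-1}M\subset M$, and so $g^{-1}M=M$. By irreducibility $M$ is $G$-invariant. This is impossible, as $G$ acts transitively on the infinite set $G/H$.
\end{proof}

\begin{lemma}\label{lem:distinct}
Let $G$ be ICC. Then finite sets are negligible. Moreover, for each finite $F\subset G$ and all $g$ outside a negligible set, the $2|F|^2$ products $xg^{\pm1}y$ with $x,y\in F$ are pairwise distinct.
\end{lemma}

\begin{proof}
The centralizer of an element $a\neq e$ has infinite index, so it is negligible by Lemma \ref{lem:max} with $S=H$. Hence finite sets are negligible, and so is each set
\begin{equation}\label{eq:conj}
\{g: g^{-1}ag=b\},\qquad a\neq e,\ b\in G,
\end{equation}
being either empty or a coset of that centralizer.

Next let $S=\{g:g^2=b\}$ for some $b\in G$, and let $a\neq e$. If $g\in S\cap aS$, then $(a^{-1}g)^2=g^2$, which rearranges to $g^{-1}ag=a^{-1}$. So $S\cap aS$ is negligible, and Lemma \ref{lem:max} with $H=\{e\}$ shows that $S$ is negligible.

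There are finitely many possible coincidences among the products, and it remains to check that each one confines $g$ to a negligible set. If $xgy=x'gy'$ with $(x,y)\neq(x',y')$, then $a=x'^{-1}x\neq e$ and $g^{-1}ag=y'y^{-1}$, which is of the form \eqref{eq:conj}. A coincidence $xg^{-1}y=x'g^{-1}y'$ takes the same form after inverting both sides. Finally, if $xgy=x'g^{-1}y'$, then $(ag)^2=ay'y^{-1}$ with $a=x'^{-1}x$, so $g$ lies in a translate of a set of square roots.
\end{proof}

\section{Colorings and stopping times}\label{sec:coloring}

For a coloring $f\colon G\to\{0,1\}$ and a finite set $F\subset G$, consider the symmetric set
\[
A_F=\{g\in G: f(xgy)=f(xg^{-1}y)=f(x)\text{ for all }x,y\in F\}.
\]
We first choose $f$ so that all these sets are large in the following sense, and then show that the walk can be stopped in any large set.

\begin{definition}
A set $A\subset G$ is \emph{large} if there is $c>0$ such that, for all finite positive measures $\alpha,\beta$ on $G$,
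\[
\limsup_{n\to\infty}\,(\alpha*\mu^n*\beta)(A)\geq c\,\norm{\alpha}\norm{\beta}.
\]
\end{definition}

\subsection{A random coloring}

\begin{lemma}\label{lem:coloring}
If $G$ has an ICC quotient, then there are $s\in\supp\mu$ and $f\colon G\to\{0,1\}$ such that $f(e)=0$, $f(s)=1$, and $A_F$ is large for every finite $F\subset G$.
\end{lemma}

\begin{proof}
Under a quotient map $\pi$, the measure $\pi_*\mu$ is irreducible and preimages of large sets are large. So if $f$ works for $\pi_*\mu$, then $f\circ\pi$ works for $\mu$, and we may assume that $G$ is ICC.

Let the values of $f$ be independent fair coin tosses. Fix a finite set $F$, a pattern $\varphi\colon F\to\{0,1\}$, and probability measures $\alpha,\beta$ on $G$. Put $\rho_n=\alpha*\lambda_n*\beta$ and
\[
A=\{g: f(xgy)=f(xg^{-1}y)=\varphi(x)\text{ for all }x,y\in F\},\qquad L=\limsup_{n\to\infty}\rho_n(A).
\]
By dominated convergence, $\rho_n(S)\to0$ for every negligible set $S$. By Lemma \ref{lem:distinct}, each $g$ outside a fixed negligible set belongs to $A$ with probability exactly $c=2^{-2|F|^2}$. Thus $\EE\rho_n(A)\to c$, and Fatou's lemma applied to $1-\rho_n(A)$ gives $\EE L\geq c$. Changing finitely many values of $f$ changes $A$ by a finite set, and so does not change $L$. By Kolmogorov's zero--one law $L$ is almost surely constant, and therefore $L\geq c$ almost surely.

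Almost surely, this bound holds simultaneously for all $F$ and $\varphi$ and for all $\alpha,\beta$ in a countable $\ell^1$-dense set of probability measures. It then holds for all probability measures $\alpha,\beta$, since $L$ is $1$-Lipschitz in each of them. Now take $\varphi=f|_F$. The upper limit of a sequence is at least that of its Ces\`aro means, so almost surely every $A_F$ is large. Finally, pick any $s\neq e$ in $\supp\mu$. With probability $1/4$ we also have $f(e)=0$ and $f(s)=1$.
\end{proof}

\subsection{Stopping in a large set}

When symmetry is not required, the first hitting time will do. To preserve symmetry, we stop at each time as much mass as symmetry allows, in the spirit of the filling scheme (see \cite{R}). For a measure $m$ on $G$ we write $\check m(g)=m(g^{-1})$.

\begin{lemma}\label{lem:stop}
Every large set $A$ supports a stopped measure. If $\mu$ and $A$ are symmetric, then $A$ supports a symmetric stopped measure.
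\end{lemma}

\begin{proof}
For a stopping rule $\tau$, not yet known to be finite, put
\[
m_n(g)=\PP(w_n=g,\ \tau\geq n),\qquad \varepsilon_t=\PP(t\leq\tau<\infty).
\]
Then $\norm{m_t}=\PP(\tau\geq t)$ and $\varepsilon_t\to0$. For $n\geq t$, the Markov property gives
\begin{equation}\label{eq:markov}
(m_t*\mu^{n-t})(g)=\PP(w_n=g,\ \tau\geq t).
\end{equation}

For the first claim, let $\tau=\inf\{n\geq1:w_n\in A\}$. By \eqref{eq:markov} we have $(m_t*\mu^{n-t})(A)\leq\varepsilon_t$. As $A$ is large, letting $n\to\infty$ gives $c\,\PP(\tau\geq t)\leq\varepsilon_t$. Hence $\tau$ is almost surely finite.

For the second claim we define $\tau$ recursively. The rule before time $n$ determines $m_n$, and hence the symmetric measure
\[
\sigma_n=\mathbf 1_A\cdot\min(m_n,\check m_n).
\]
If the walk has not stopped earlier, stop it at time $n$ when $U_n<\sigma_n(w_n)/m_n(w_n)$. Then $\PP(w_n=g,\ \tau=n)=\sigma_n(g)$. So $\mu_\tau=\sum_n\sigma_n$ is symmetric and supported on $A$, provided that $\tau$ is almost surely finite.

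To see that it is, let $n>2t$ and consider the symmetric measure $\eta=m_t*\mu^{n-2t}*\check m_t$. Since $m_t\leq\mu^t$ and $\mu^t$ is symmetric, we have $\check m_t\leq\mu^t$. Thus by \eqref{eq:markov},
\[
\eta\leq m_t*\mu^{n-t}=m_n+d,\qquad\text{where } d(g)=\PP(w_n=g,\ t\leq\tau<n).
\]
By symmetry also $\eta\leq\check m_n+\check d$, and so $\eta\leq\min(m_n,\check m_n)+d+\check d$. Summing over $A$ gives
\[
\eta(A)\leq\PP(\tau=n)+2\,\PP(t\leq\tau<n)\leq2\varepsilon_t.
\]
As $A$ is large, letting $n\to\infty$ gives $c\,\PP(\tau\geq t)^2\leq2\varepsilon_t$. Hence $\tau$ is almost surely finite.
\end{proof}

\begin{remark}
In \cite[Lemma 3.3]{CF}, the symmetry of a first hitting distribution is inferred from the symmetry of the target set. For general targets this inference fails, which is why we use a different rule. For instance, stop the simple random walk on $F_2=\langle a,b\rangle$ when it first hits the symmetric set $F_2\setminus\{e,b,b^{-1}\}$. It can stop at $b^{-1}a^{-1}$, but never at $ab$.
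\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $f$ and $s$ as in Lemma \ref{lem:coloring}; the coloring is no longer random. Fix also an integer $N>8/\mu(s)$.

\subsection{Construction of \texorpdfstring{$\mu_\tau$}{the stopped measure}}

We will choose stopped measures $\theta_N,\theta_{N+1},\dots$ and set
\[
\mu_\tau=\sum_{k\geq N}p_k\theta_k,\qquad p_k=\frac{N}{k(k+1)}.
\]
This is again a stopped measure: split $U_1$ into two independent uniform variables, and use one of them to decide which rule to follow.

The steps of the $\mu_\tau$-walk can be sampled from i.i.d.\ pairs $(X_i,g_i)_{i\geq1}$, where the \emph{label} $X_i$ equals $k$ with probability $p_k$, and the step $g_i$ has conditional law $\theta_{X_i}$. For $k\geq N$ we have
\begin{equation}\label{eq:labels}
\PP(X_i\geq k)=\frac Nk,\qquad \PP(X_i=k\mid X_i\geq k)=\frac1{k+1}.
\end{equation}
Let $Z_k$ be the position of this walk just before its first step with label at least $k$:
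\[
T_k=\min\{i: X_i\geq k\},\qquad Z_k=g_1\cdots g_{T_k-1}.
\]

The law of $Z_k$ involves only the measures $\theta_j$ with $j<k$, so we can choose the $\theta_k$ inductively. Let $\theta_N=\mu$. For $k>N$, take a finite set $F_k$ with
\begin{equation}\label{eq:Fk}
\PP(Z_k\in F_k\text{ and }sZ_k\in F_k)\geq1-k^{-2},
\end{equation}
and use Lemma \ref{lem:stop} to find a stopped measure $\theta_k$ supported on $A_{F_k}$, symmetric if $\mu$ is.

If $\mu$ is symmetric, then so is $\mu_\tau$. Since $\mu_\tau\geq p_N\mu$, the measure $\mu_\tau$ is irreducible, and it is non-degenerate if $\mu$ is.

\subsection{Survival of the color}

\begin{proposition}\label{prop:survival}
For $x\in\{e,s\}$ and all $k>N$, we have $\PP\big(f(xZ_k)\neq f(x)\big)\leq4/N$.
\end{proposition}

\begin{proof}
For $k>N$, let $T'_k$ be the second index with label at least $k$, and put $Z'_k=g_{T_k+1}\cdots g_{T'_k-1}$. The sequence of pairs starts afresh after time $T_k$. So $Z'_k$ has the same law as $Z_k$, and by \eqref{eq:labels} the labels at $T_k$ and $T'_k$ both equal $k$ with probability $(k+1)^{-2}$. Together with \eqref{eq:Fk}, this shows that with probability at least $1-3k^{-2}$ these two labels are not both $k$, and $xZ_k$ and $Z'_k$ both lie in $F_k$.

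On this event $f(xZ_{k+1})=f(xZ_k)$. Indeed, if $X_{T_k}>k$, then $Z_{k+1}=Z_k$. Otherwise $X_{T_k}=k<X_{T'_k}$, so that
\[
xZ_{k+1}=\underbrace{xZ_k}_{\in F_k}\ \underbrace{g_{T_k}}_{\in A_{F_k}}\ \underbrace{Z'_k}_{\in F_k},
\]
and the equality follows from the definition of $A_{F_k}$.

Finally, $Z_{N+1}=e$ unless $X_1=N$. So the probability that $f(xZ_k)\neq f(x)$ for some $k>N$ is at most
\[
\frac1{N+1}+\sum_{k>N}\frac3{k^2}\leq\frac4N.\qedhere
\]
\end{proof}

\subsection{A new harmonic function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the optional stopping theorem, every bounded $\mu$-harmonic function is $\mu_\tau$-harmonic. It remains to show that the converse fails.

Put $h_k(x)=\EE f(xZ_k)$, and let $h\colon G\to[0,1]$ be the pointwise limit of a subsequence of $(h_k)$. Define $\widetilde Z_k$ in the same way as $Z_k$, but from the shifted sequence $(X_i,g_i)_{i\geq2}$. It has the law of $Z_k$ and is independent of $g_1$, and $Z_k=g_1\widetilde Z_k$ unless $X_1\geq k$. By \eqref{eq:labels}, for every $x\in G$,
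\[
\Big|h_k(x)-\sum_g\mu_\tau(g)h_k(xg)\Big|=\big|\EE f(xZ_k)-\EE f(xg_1\widetilde Z_k)\big|\leq\frac Nk.
\]
By dominated convergence, $h$ is $\mu_\tau$-harmonic.

Since $f(e)=0$ and $f(s)=1$, Proposition \ref{prop:survival} gives $h(e)\leq4/N$ and $h(s)\geq1-4/N$. By the choice of $N$,
\begin{equation}\label{eq:strict}
h(e)<\frac{\mu(s)}2<\mu(s)h(s)\leq\sum_g\mu(g)h(g).
\end{equation}
Thus $h$ is not $\mu$-harmonic.
\end{proof}

\begin{remark}
In terms of the boundaries themselves, the conclusion is that $\Pi(G,\mu)$ is a proper equivariant quotient of $\Pi(G,\mu_\tau)$. The quotient map is standard (compare \cite[Proposition 2.1]{Z}): the $\sigma$-algebra of $\Pi(G,\mu)$ is generated by the limits of bounded $\mu$-harmonic functions along the $\mu$-walk, and these limits can be read along the subsequence that forms the $\mu_\tau$-walk. By \eqref{eq:strict} and the integral representation of $h$, the measure on $\Pi(G,\mu_\tau)$ is not $\mu$-stationary. So there is no measure-preserving equivariant isomorphism between the two boundaries.
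\end{remark}

\end{document}
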